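# A Short Proof of the Existence of Wheeler-Feynman Dynamics for Rigid Charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Deckert and Dürr proved that the Wheeler-Feynman equations for $N$ rigid charges have conditional solutions on every finite time interval, for arbitrary initial positions and momenta. We give a short, self-contained proof under slightly weaker hypotheses. The trajectories are made an unknown of the fixed point problem, and compactness is established before any field is propagated. The proof needs no explicit formula for the Maxwell propagator and no stability theory for the Maxwell-Lorentz flow. Separately, we show that the same scheme, together with one light-cone estimate, gives solutions on the whole time axis.

## 1 Introduction

In Wheeler-Feynman electrodynamics (WF) each charge moves in half the sum of the advanced and retarded Liénard-Wiechert fields of the other charges [WF]. The force at one instant depends on the past and the future of the world lines, and there is no bound on the delay. Solutions therefore cannot be built by advancing in small time steps.

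For rigid extended charges ($\mathrm{WF}_\varrho$), Bauer, Deckert and Dürr replaced the motion outside an interval $[-T,T]$ by *boundary fields* at times $\pm T$. Their main theorem [BDD1, Theorem 2.4] states that the resulting conditional equations can be solved for every $T$; see also [D]. They apply Schauder's theorem to a map on initial fields. Continuity of that map comes from their theory of the Maxwell-Lorentz equations without self-interaction ($\text{ML-SI}_\varrho$) in [BDD2]. Compactness comes from Kirchhoff-type formulas for Maxwell solutions, a support analysis of the source terms, weighted tail estimates for the propagated boundary fields, and bounds on their Laplacians.

Two observations make most of this unnecessary.

1. If the trajectories are an independent unknown, the nonlinear flow need not be solved inside the fixed point map. The forces are bounded, so the trajectories lie in a compact set, as in Peano's existence theorem.
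2. The boundary fields already form a precompact set at times $\pm T$. A bounded operator preserves precompactness, so nothing has to be known about how the Maxwell evolution moves fields through space.

One Lipschitz inequality, (11) below, then gives both continuity and compactness.

We mention the related literature and the ideas taken from it. For point charges, Schild found circular solutions [S]. For two like charges on a line, existence was proved in [B], [DHi] and [BDDH], where compactness of sets of trajectories is also used. In three dimensions we know of no proof of the conditional theorem other than that of [BDD1, D], and of no global existence theorem for arbitrary Cauchy data. From [BDD1] we keep the formulation, the use of Schauder's theorem, and the idea that the Maxwell constraints and uniform decay yield compactness. Eliminating the fields by Duhamel's formula is standard for rigid charges [KS]. The ingredients of the global result are credited in Section 4.2.

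## 2 Setup and Results

Fix a mass $m\neq0$, charge densities $\varrho_i\in C_c^\infty(\mathbb R^3,\mathbb R)$ for $1\le i\le N$, and Cauchy data $p=(\mathbf q_i^0,\mathbf p_i^0)_i\in\mathbb R^{6N}$. Put $P^0=(\mathbf p_i^0)_i$. A *path* is a continuous map $P:t\mapsto P_t=(\mathbf p_{i,t})_i\in\mathbb R^{3N}$. It determines velocities and positions

$$
\mathbf v_{i,t}=\frac{\mathbf p_{i,t}}{\sqrt{m^2+\mathbf p_{i,t}^2}},\qquad
\mathbf q_{i,t}=\mathbf q_i^0+\int_0^t\mathbf v_{i,s}\,ds. \tag{1}
$$

For fields $F=(\mathbf E_i,\mathbf B_i)_i$, the Maxwell operator, the current and the Lorentz force are

$$
\begin{aligned}
\mathsf AF&=(\nabla\wedge\mathbf B_i,\,-\nabla\wedge\mathbf E_i)_i,\\
\mathsf J_t[P]&=\big(-4\pi\mathbf v_{i,t}\,\varrho_i(\cdot-\mathbf q_{i,t}),\,0\big)_i,\\
\mathsf L_t[P]F&=\Big(\sum_{k\ne i}\int\varrho_i(\mathbf x-\mathbf q_{i,t})\big(\mathbf E_k(\mathbf x)+\mathbf v_{i,t}\wedge\mathbf B_k(\mathbf x)\big)\,d^3x\Big)_i .
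\end{aligned}\tag{2}
$$

Let $w>0$ be a smooth weight such that $\mathbf g=\nabla\sqrt w/\sqrt w$ is bounded, for example $w=(1+\|\mathbf x\|^2)^{-1}$. Every weight admitted in [BDD1] qualifies, as one sees by differentiating its defining inequality $w(\mathbf x+\mathbf y)\le(1+c\|\mathbf y\|)^kw(\mathbf x)$ along rays at $\mathbf y=0$. Write $L^2_w=L^2(w\,d^3x)$ and $\mathcal F_w=L^2_w(\mathbb R^3,\mathbb R^3)^{2N}$. Let $\mathcal F_w^n$ be the space of fields with

$$
\|F\|_n^2:=\sum_{k=0}^n\|\mathsf A^kF\|_{\mathcal F_w}^2<\infty ,
$$

where derivatives are distributional.

The operator $\mathsf A$, with domain $\mathcal F_w^1$, generates a group $(\mathsf W_t)_{t\in\mathbb R}$ (Lemma 3.1). In integral form, the $\text{ML-SI}_\varrho$ equations with initial value $(p,F)$ are

$$
P_t=P^0+\int_0^t\mathsf L_s[P]F_s\,ds,\qquad
F_t=\mathsf W_tF+\int_0^t\mathsf W_{t-s}\mathsf J_s[P]\,ds. \tag{3}
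$$

Exactly one path solves them (Lemma 3.3). We call it $P[F]$. It is thus the momentum component of the solution denoted $M_L[p,F]$ in [BDD1].

Now fix $0<T<\infty$.

**Definition 2.1 (Admissible Boundary Fields).** Two maps $X^\pm:\mathcal F_w^1\to\mathcal F_w^2$ are *admissible* if:

(i) $\sup_F\|X^\pm[F]\|_2<\infty$.

(ii) $X^\pm$ is continuous as a map $\mathcal F_w^1\to\mathcal F_w^1$.

(iii) The components of $X^\pm[F]$ satisfy $\nabla\cdot\mathbf E_i=4\pi\varrho_i(\cdot-\mathbf q_{i,\pm T})$ and $\nabla\cdot\mathbf B_i=0$, with the positions of the path $P[F]$.

(iv) For every bounded $M\subset\mathcal F_w^1$ and $k=0,1$,
$$
\lim_{a\to\infty}\ \sup_{F\in M}\big\|\mathbb 1_{\{\|\mathbf x\|>a\}}\,\mathsf A^kX^\pm[F]\big\|_{\mathcal F_w}=0 .
$$

In [BDD1] these maps are written $X^\pm_{\pm T}[p,F]$, and the theorem is proved for a class $\widetilde{\mathcal A}^3_w$. That class requires (ii), (iii), smooth values, and (i) and (iv) up to order three. All its members are therefore admissible.

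Let a path drive the Maxwell equations, once backward from $X^+[F]$ at time $T$ and once forward from $X^-[F]$ at time $-T$. The mean of the two solutions is

$$
G_t[P,F]=\frac12\sum_\pm\Big(\mathsf W_{t\mp T}X^\pm[F]+\int_{\pm T}^t\mathsf W_{t-s}\mathsf J_s[P]\,ds\Big). \tag{4}
$$

In this notation the map of [BDD1] is

$$
S_T^{p,X^\pm}[F]=G_0\big[P[F],F\big]. \tag{5}
$$

The group law gives, for all $P$ and $F$,

$$
G_t[P,F]=\mathsf W_tG_0[P,F]+\int_0^t\mathsf W_{t-s}\mathsf J_s[P]\,ds. \tag{6}
$$

Hence, if $F$ is a fixed point of (5), the field $F_t$ in (3) equals $G_t[P[F],F]$ at all times. The path $P=P[F]$ then solves the *conditional $\mathrm{WF}_\varrho$ equations* $\partial_tP_t=\mathsf L_t[P]G_t[P,F]$.

**Theorem 2.2 (Existence of Conditional Solutions).** *For every $p\in\mathbb R^{6N}$, every finite $T>0$ and all admissible $X^\pm$, the map $S_T^{p,X^\pm}:\mathcal F_w^1\to\mathcal F_w^1$ has a fixed point.*

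We shall obtain it from a fixed point of the following explicit map.

**INPUT:** a path $P$ on $[-T,T]$ and a field $F\in\mathcal F_w^1$, with no relation between them.

**OUTPUT:**
$$
\Phi(P,F)=\Big(t\mapsto P^0+\int_0^t\mathsf L_s[P]\,G_s[P,F]\,ds,\ \ G_0[P,F]\Big). \tag{7}
$$

Working with paths also lets us treat $T=\infty$, which was left open in [BDD1]. For a $C^1$ path on $\mathbb R$ put $\rho_{i,s}=\varrho_i(\cdot-\mathbf q_{i,s})$ and $\mathbf j_{i,s}=\mathbf v_{i,s}\rho_{i,s}$. With $K_t^\pm(\mathbf x)=\delta(\|\mathbf x\|\pm t)/(4\pi\|\mathbf x\|)$, the advanced and retarded fields are

$$
F_t^\pm[P]=\Big(4\pi\int_{\mathbb R}K^\pm_{t-s}*\big(-\nabla\rho_{i,s}-\partial_s\mathbf j_{i,s},\ \nabla\wedge\mathbf j_{i,s}\big)\,ds\Big)_i . \tag{8}
$$

The unconditional equations are

$$
\partial_tP_t=\mathsf L_t[P]\big(e_+F_t^+[P]+e_-F_t^-[P]\big), \tag{9}
$$

and $\mathrm{WF}_\varrho$ is the case $e_+=e_-=\frac12$.

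**Theorem 2.3 (Existence of Global Solutions).** *For every $p\in\mathbb R^{6N}$ and $e_\pm\in\mathbb R$ there is a $C^1$ path with $P_0=P^0$ that solves (9) for all $t\in\mathbb R$. The improper integrals (8) converge uniformly in $(t,\mathbf x)$, and $\partial_tP_t$ is bounded.*

We claim neither uniqueness nor that the speeds stay bounded away from one as $|t|\to\infty$. Theorem 2.3 is proved in Section 4.2, which plays no part in the proof of Theorem 2.2.

## 3 Preliminaries

**Notation.** Let $\mathcal C=C([-T,T],\mathbb R^{3N})$ with the maximum norm, and put $d_t(P,\widetilde P)=\max_{|s|\le|t|}\|P_s-\widetilde P_s\|$. Constants $C$ may change from line to line. They never depend on the paths or on $t$.

Besides the Arzelà-Ascoli theorem and the contraction principle, we use three textbook results.

- *Stone's theorem with a bounded perturbation.* On a Hilbert space, the sum of a skew-adjoint and a bounded operator generates a strongly continuous group [EN, II.3.24 and III.1.3].
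- *Rellich's theorem.* For a ball $B$, bounded subsets of $H^1(B)$ are precompact in $L^2(B)$ [E, §5.7].
- *Schauder's theorem.* A continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its range is precompact [GT, Corollary 11.2].

The three lemmas of this section are what is needed to give (5) a meaning. Versions of them appear in [BDD2]. We prove them so that nothing is imported from there.

### 3.1 The Free Maxwell Time Evolution

For $\mathbf H\in L^2_w$ and $\mathbf u=\sqrt w\,\mathbf H$, the product rule gives

$$
\nabla\wedge\mathbf u=\sqrt w\,\nabla\wedge\mathbf H+\mathbf g\wedge\mathbf u,\qquad
\nabla\cdot\mathbf u=\sqrt w\,\nabla\cdot\mathbf H+\mathbf g\cdot\mathbf u. \tag{10}
$$

**Lemma 3.1 (Free Evolution).** *$\mathsf A$ generates a strongly continuous group $(\mathsf W_t)$ on $\mathcal F_w$, which restricts to a strongly continuous group on the Hilbert space $\mathcal F_w^1$. On both spaces $\|\mathsf W_t\|$ is bounded for bounded $t$.*

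*Proof.* For $w=1$ the Fourier transform turns $\mathsf A$ into multiplication by a skew-Hermitian matrix, on its maximal domain. So $\mathsf A$ is skew-adjoint. For general $w$, by (10), the unitary map $F\mapsto\sqrt wF$ turns $\mathsf A$ into this skew-adjoint operator plus a bounded one. This gives the group on $\mathcal F_w$. The remaining claims hold for any strongly continuous group, since $\|\cdot\|_1$ is the graph norm of the generator. ∎

### 3.2 The $\text{ML-SI}_\varrho$ Trajectories

**Lemma 3.2 (Current and Force).** *Let $P,\widetilde P\in\mathcal C$ and $|t|\le T$. The field $\mathsf J_t[P]\in\mathcal F_w^1$ and the linear operator $\mathsf L_t[P]:\mathcal F_w\to\mathbb R^{3N}$ are norm continuous in $t$, and*

$$
\|\mathsf J_t[P]\|_1+\|\mathsf L_t[P]\|\le C,\qquad
\|\mathsf J_t[P]-\mathsf J_t[\widetilde P]\|_1+\|\mathsf L_t[P]-\mathsf L_t[\widetilde P]\|\le C\,d_t(P,\widetilde P).
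$$

*Proof.* The velocity in (1) has norm less than one and is a Lipschitz function of the momentum. Hence $\|\mathbf q_{i,t}-\mathbf q_i^0\|\le T$, and the velocities and positions of the two paths differ at time $t$ by at most $Cd_t(P,\widetilde P)$.

For $\|\mathbf q-\mathbf q_i^0\|\le T$, the functions $\varrho_i(\cdot-\mathbf q)$ and $\nabla\varrho_i(\cdot-\mathbf q)$ are supported in one compact set, on which $w$ and $1/w$ are bounded. They are bounded and Lipschitz in $\mathbf q$ in the supremum norm, and therefore also in $L^2_w$ and $L^2_{1/w}$. The first of these two norms controls $\mathsf J$. The second controls $\mathsf L$, by the Cauchy-Schwarz inequality. ∎

**Lemma 3.3 (Unique Trajectories).** *For each $F\in\mathcal F_w$, exactly one $P\in\mathcal C$ solves (3).*

*Proof.* Insert the second equation of (3) into the first, and write the result as $P=\Gamma P$. By Lemmas 3.1 and 3.2, $F_t$ is bounded uniformly in $P$, and it changes by at most $Cd_t(P,\widetilde P)$ when $P$ is replaced by $\widetilde P$. Thus, with $C$ depending on $F$,

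$$
d_t(\Gamma P,\Gamma\widetilde P)\le C\int_0^{|t|}d_s(P,\widetilde P)\,ds .
$$

By induction $\Gamma^n:\mathcal C\to\mathcal C$ has Lipschitz constant at most $(CT)^n/n!$, so it is a contraction for large $n$. ∎

Since $T$ is arbitrary, this defines $P[F]$ on all of $\mathbb R$.

## 4 Proofs

### 4.1 Conditional Solutions on Finite Time Intervals

**Lemma 4.1 (Compactness of the Boundary Fields).** *If $X^\pm$ are admissible and $M\subset\mathcal F_w^1$ is bounded, then $X^\pm[M]$ is precompact in $\mathcal F_w^1$.*

*Proof.* Let $\mathbf H$ be one of the $4N$ vector fields that make up $X^\pm[F]$ and $\mathsf AX^\pm[F]$, and put $\mathbf u=\sqrt w\,\mathbf H$. It suffices to show that $\mathbf u$ ranges over a totally bounded subset of $L^2$ as $F$ ranges over $M$.

By (i), $\mathbf H$ and $\nabla\wedge\mathbf H$ are bounded in $L^2_w$. So is $\nabla\cdot\mathbf H$. Indeed, curls have no divergence, so by (iii) it is either zero or $4\pi\varrho_i(\cdot-\mathbf q)$ with $\|\mathbf q-\mathbf q_i^0\|\le T$. By (10), the functions $\mathbf u$, $\nabla\wedge\mathbf u$ and $\nabla\cdot\mathbf u$ are then bounded in $L^2$. Plancherel's theorem and the identity

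$$
\|\mathbf k\|^2\|\hat{\mathbf u}\|^2=\|\mathbf k\wedge\hat{\mathbf u}\|^2+|\mathbf k\cdot\hat{\mathbf u}|^2
$$

show that $\mathbf u$ is bounded in $H^1(\mathbb R^3)$.

Given $\epsilon>0$, (iv) provides a ball outside which every $\mathbf u$ has $L^2$ norm less than $\epsilon$. Inside that ball, Rellich's theorem provides a finite $\epsilon$-net. ∎

**Proof of Theorem 2.2 (Existence of Conditional Solutions).**

*An invariant set.* By (i) and Lemmas 3.1 and 3.2, there are constants $r$ and $\ell$ such that

$$
\|G_t[P,F]\|_1\le r,\qquad\|\mathsf L_t[P]\,G_t[P,F]\|\le\ell
$$

for all $|t|\le T$, $P\in\mathcal C$ and $F\in\mathcal F_w^1$. Let $M$ be the closed ball of radius $r$ about $0$ in $\mathcal F_w^1$. Let $\mathcal K\subset\mathcal C$ be the set of $\ell$-Lipschitz paths with $P_0=P^0$, which is compact by the Arzelà-Ascoli theorem. By (7), $\Phi$ maps the nonempty closed convex set $\mathcal K\times M$ into itself.

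*Continuity and compactness.* Subtract the expressions (4) for two pairs, and then the expressions (7). Lemmas 3.1 and 3.2 and the bound $r$ give

$$
\|\Phi(P,F)-\Phi(\widetilde P,\widetilde F)\|_{\mathcal C\times\mathcal F_w^1}
\le C\|P-\widetilde P\|_{\mathcal C}+C\sum_\pm\|X^\pm[F]-X^\pm[\widetilde F]\|_1 . \tag{11}
$$

By (ii), $\Phi$ is therefore continuous. By compactness of $\mathcal K$ and Lemma 4.1, every sequence $(P^{(n)},F^{(n)})$ in $\mathcal K\times M$ has a subsequence along which $P^{(n)}$ and both $X^\pm[F^{(n)}]$ converge. By (11), $\Phi(P^{(n)},F^{(n)})$ is Cauchy along it. So $\Phi(\mathcal K\times M)$ is precompact, and Schauder's theorem gives a pair with $\Phi(P,F)=(P,F)$.

*Identification.* For this pair $F=G_0[P,F]$. By (6), $F_t:=G_t[P,F]$ satisfies the second equation of (3). The first component of $\Phi(P,F)=(P,F)$ is the first equation of (3). Lemma 3.3 gives $P=P[F]$, and hence

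$$
F=G_0\big[P[F],F\big]=S_T^{p,X^\pm}[F]. \qquad ∎
$$

**REMARK 4.2.** (1) Suppose the boundary fields depend only on the trajectories, in the sense that $X^\pm[F]=Y^\pm(P[F])$ with $Y^\pm:\mathcal C\to\mathcal F_w^1$ bounded and continuous. Then admissibility and Lemma 4.1 are not needed. Put $Y^\pm(P)$ in place of $X^\pm[F]$ in (4). The first component of $\Phi$ becomes a continuous self-map of $\mathcal K$, so it has a fixed point, and the identification step applies with $F:=G_0$.

This directly covers the model case of [BDD1], namely $Y^\pm(P)=(\mathbf E_i^C(\cdot-\mathbf q_{i,\pm T}),0)_i$ with the weight $(1+\|\mathbf x\|^2)^{-1}$, or any other bounded weight as above. The Coulomb field $\mathbf E_i^C$ of $\varrho_i$ is curl free and square integrable, and translation is continuous in $L^2$.

(2) If $X^\pm$ takes values in $\bigcap_n\mathcal F_w^n$, as in [BDD1], then the fixed point lies there too. Indeed, $\mathsf W_t$ is strongly continuous on every $\mathcal F_w^n$, and $t\mapsto\mathsf J_t[P]$ is continuous into every $\mathcal F_w^n$.

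(3) Different masses require no change. The two factors $\frac12$ in $G_0$ may also be replaced by any real $e_\pm$. The same proof gives a fixed point of (5) if (6) is taken as the definition of $G_t$.

### 4.2 Solutions on the Whole Time Axis

To repeat the argument of Remark 4.2(1) on $\mathbb R$, we need control of the fields (8) that is uniform over all paths, however close to the speed of light they come. We combine three known devices: the acceleration-free form of the fields [KS, DHa], Klainerman's use of Lorentz boosts [K], and the inequality $\|\mathbf n-\mathbf v\|^2\le2(1-\mathbf n\cdot\mathbf v)$ for $\|\mathbf v\|\le\|\mathbf n\|=1$, familiar from the Vlasov-Maxwell theory that began with [GS].

Consider one charge, drop its index, and let $\operatorname{supp}\varrho\subset B_R(0)$. For $f\in C_c^\infty(B_R(0))$ and $\tau\ge0$ put

$$
\psi_f(\tau,\mathbf y)=4\pi\,(K_\tau^-*f)(\mathbf y)=\tau\int_{S^2}f(\mathbf y-\tau\omega)\,d\sigma(\omega),\qquad\psi:=\psi_\varrho .
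$$

By Kirchhoff's formula [E, §2.4], $\psi_f$ is the unique solution of the wave equation with Cauchy data $(0,4\pi f)$. The directions $\omega$ that contribute form a set of diameter at most $2R/\tau$, hence of measure at most $C(1+\tau)^{-2}$. Therefore

$$
|\psi_f|+|\partial_\tau\psi_f|+\|\nabla\psi_f\|\le\frac{C_f}{1+\tau}\,\mathbb 1_{\{|\tau-\|\mathbf y\||\le R\}} . \tag{12}
$$

Moreover,

$$
\tau\nabla\psi+\mathbf y\,\partial_\tau\psi=\partial_\tau\psi_{\mathbf y\varrho}, \tag{13}
$$

because both sides solve the wave equation with Cauchy data $(4\pi\mathbf y\varrho,0)$.

Given a path on $\mathbb R$ and a point $(t,\mathbf x)$, abbreviate $\mathbf v=\mathbf v_{t-\tau}$ and $\mathbf y=\mathbf x-\mathbf q_{t-\tau}$. Define

$$
h(\tau)=\big(-\nabla\psi-\mathbf v\,\partial_\tau\psi,\ \ \nabla\psi\wedge\mathbf v\big),
$$

where the partial derivatives of $\psi$ are evaluated at $(\tau,\mathbf y)$.

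**Lemma 4.3 (Uniform Light-Cone Estimate).** *There is a constant $C$, depending only on $\varrho$ and $R$, such that $\|h(\tau)\|\le C$ for all $\tau\ge0$ and*

$$
\int_\Lambda^\infty\|h(\tau)\|\,d\tau\le C\Lambda^{-1/2}\qquad\text{for all }\Lambda\ge2R .
$$

*Proof.* The first bound follows from (12). Since the speed is less than one, $u(\tau)=\tau-\|\mathbf x-\mathbf q_{t-\tau}\|$ is nondecreasing. By (12), only the interval $I=\{\tau\ge\Lambda:|u(\tau)|\le R\}$ contributes to the integral. On $I$ we have $\|\mathbf y\|\ge R$. With $\mathbf n=\mathbf y/\|\mathbf y\|$,

$$
u'=1-\mathbf n\cdot\mathbf v\ge\tfrac12\|\mathbf n-\mathbf v\|^2,\qquad\int_Iu'\,d\tau\le2R .
$$

Also $\|\mathbf y/\tau-\mathbf n\|\le R/\tau$ on $I$. So (12) and (13) give $\nabla\psi=-\mathbf n\,\partial_\tau\psi+O(\tau^{-2})$, and thus

$$
h=\partial_\tau\psi\,\big(\mathbf n-\mathbf v,\ \mathbf n\wedge(\mathbf n-\mathbf v)\big)+O(\tau^{-2}).
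$$

By (12) and the Cauchy-Schwarz inequality,

$$
\int_I\|h\|\,d\tau\le C\int_I\Big(\frac{\sqrt{u'}}{\tau}+\frac1{\tau^2}\Big)d\tau\le C\sqrt{\frac{2R}{\Lambda}}+\frac C\Lambda . \qquad ∎
$$

**Proof of Theorem 2.3 (Existence of Global Solutions).**

*The fields.* For any continuous path, define the retarded field of each charge at $(t,\mathbf x)$ to be $\int_0^\infty h\,d\tau$. For $C^1$ paths this agrees with (8). To see this, restrict (8) to $t-\Lambda\le s\le t$ and integrate the term $\partial_s\mathbf j_s$ by parts. Since $\psi(0,\cdot)=0$, the result is

$$
\int_0^\Lambda h\,d\tau+\big(\mathbf v_{t-\Lambda}\,\psi(\Lambda,\mathbf x-\mathbf q_{t-\Lambda}),\,0\big).
$$

By (12) and Lemma 4.3, this converges uniformly to $\int_0^\infty h\,d\tau$ as $\Lambda\to\infty$.

Define the advanced field at time $t$ to be $(\mathbf E,-\mathbf B)$, where $(\mathbf E,\mathbf B)$ is the retarded field at time $-t$ of the reversed path $s\mapsto-P_{-s}$. The substitution $s\to-s$ shows that this also agrees with (8) for $C^1$ paths.

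Each truncated integral $\int_0^\Lambda h\,d\tau$ is jointly continuous in $(t,\mathbf x,P)$ under locally uniform convergence of paths. By Lemma 4.3, $F_t^\pm[P](\mathbf x)$ is therefore jointly continuous and uniformly bounded. It follows that the right-hand side of (9), which we call $f_t[P]$, is continuous in $(t,P)$ and bounded by a constant $\ell$.

*The fixed point.* Let $\mathcal K$ be the set of $\ell$-Lipschitz paths on $\mathbb R$ with $P_0=P^0$. Regard it as a subset of the Banach space of paths with finite norm $\sup_t\|P_t\|/(1+t^2)$. On $\mathcal K$, pointwise, locally uniform and norm convergence coincide. The set $\mathcal K$ is convex, and it is compact by the Arzelà-Ascoli theorem. The map

$$
P\mapsto\Big(t\mapsto P^0+\int_0^tf_s[P]\,ds\Big)
$$

sends $\mathcal K$ into itself and is continuous by dominated convergence. By Schauder's theorem it has a fixed point. This path is $C^1$, so its fields are given by (8), and it solves (9) on $\mathbb R$ with $\|\partial_tP_t\|\le\ell$. ∎
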